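\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\kk{\Bbbk}
\newcommand\mm{{\mathfrak m}}
\newcommand\xx{{\mathbf x}}
\newcommand\app{\mathord\approx}
\newcommand\til{\mathord\sim}
\newcommand\ol[1]{{\overline{#1}}}

\begin{document}

\title[A short proof of mesoprimary decomposition]{A short proof of mesoprimary decomposition for monoid modules and binomial submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Neill extended the mesoprimary decompositions of Kahle and Miller from commutative monoids to their modules. His main theorem says that the coprincipal congruences cogenerated by the key witnesses of a module separate any two elements that are not both nil. In this paper, we prove this theorem directly from the definitions. The proof uses no minimal primes, no finiteness of Green's classes, and no theory of associated prime congruences, and it requires only the ascending chain condition on ideals of the monoid. The same argument yields mesoprimary decomposition of binomial submodules.
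\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $Q$ be a Noetherian commutative monoid and $\kk$ a field. A binomial ideal in $\kk[Q]$ determines a congruence on $Q$, which records the monomials that become proportional in the quotient. Kahle and Miller \cite{km} decompose any congruence into \emph{coprincipal} congruences, one for each of its \emph{key witnesses}, and they decompose binomial ideals in a parallel way \cite[Theorems~8.4 and~13.3]{km}. Answering two of their problems, O'Neill \cite{on} carried both constructions over to modules. The main result of that paper, \cite[Theorem~4.5]{on}, states that the coprincipal congruences at the key witnesses of a $Q$-module identify nothing but its nil elements. Its counterpart for binomial submodules is \cite[Theorem~7.4]{on}.

The proof in \cite{on}, modeled on \cite{km}, has two parts. To separate $a$ from $b$, it chooses a prime minimal over the \emph{equalizer ideal}
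\[
E(a,b) = \{q \in Q : q \cdot a = q \cdot b\},
\]
localizes, and uses minimality to find a maximal Green's class of elements that keep $a$ and $b$ apart. To show that the components are coprincipal \cite[Lemma~4.3]{on}, it appeals to finiteness of Green's classes \cite[Lemma~3.8]{on} and to the characterization of mesoprimary modules by prime congruences \cite[Theorem~3.11]{on}. Subsequent treatments of the monoid case coarsen the components \cite{kmo}, discard redundant ones \cite{on2}, or simplify the definitions under a positive grading \cite{mo}, and each quotes the existence of the decomposition from \cite{km}.

We replace both parts with shorter arguments. Instead of fixing a pair and searching for a witness above it, we take a counterexample whose equalizer ideal is maximal. That ideal is then prime, one member of the pair is itself a key witness, and its component separates the pair (Theorem~\ref{t:main}). For coprincipality, we describe each component by the orbits of a group (Lemma~\ref{l:orbits}). The only point that is not then a direct check is nilpotence, which takes one application of the chain condition (Proposition~\ref{p:coprincipal}). Neither the monoid nor the module has to be finitely generated.

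The two uses of the chain condition have classical models in ring theory: the proof that a maximal annihilator is prime \cite[Proposition~3.4]{eis}, and the elementary proof of Krull's intersection theorem in \cite{perdry}. The definitions, and the idea of locating witnesses through $E(a,b)$, come from \cite{km,on}. No result of those papers is used in our proofs.

Sections~\ref{s:witnesses}--\ref{s:decomp} contain the complete proof of the main theorem. Section~\ref{s:binomial} applies the same argument to binomial submodules (Theorem~\ref{t:binomial}). Two of the printed definitions behind \cite[Theorem~7.4]{on} need correction for that theorem to hold; see Remark~\ref{r:corrections}.

\subsection*{Notation}

From here on, $Q$ is a commutative monoid, written additively, that satisfies the ascending chain condition on ideals. This includes every Noetherian monoid, and also monoids such as $\NN^n \times \QQ$. The empty set counts as an ideal. The field $\kk$ is arbitrary, and $\xx^q$ is the monomial of $q \in Q$ in $\kk[Q]$.

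\section{Monoid modules and their witnesses}\label{s:witnesses}

In this section, we recall the definitions of \cite[Sections~2 and~3]{on} and record the one property of key witnesses that is needed later (Lemma~\ref{l:unfixed}).

\begin{defn}\label{d:module}
A \emph{$Q$-module} is a set $T$ with an action of $Q$, and a \emph{congruence} on $T$ is an equivalence relation preserved by the action. An element $t$ is \emph{nil} if $Q \cdot t = \{t\}$. \emph{Green's preorder} is divisibility: $s \preceq t$ if $t \in Q \cdot s$. Mutually divisible elements form a \emph{Green's class}. An element $s$ of a subset $A \subset T$ is \emph{maximal} in $A$ if $s \preceq t \in A$ implies $t \preceq s$, and \emph{minimal} is defined dually.
\end{defn}

\begin{defn}\label{d:localization}
An ideal $P \subset Q$ is \emph{prime} if $Q \setminus P$ is a submonoid. Inverting this submonoid gives the \emph{localization} $Q_P$, which is the disjoint union of its unit group $G_P = \{f - f' : f, f' \notin P\}$ and the ideal $P_P = \{p - f : p \in P,\ f \notin P\}$. The $Q_P$-module $T_P$ consists of the fractions $t - f$ with $t \in T$ and $f \notin P$. We write $\ol t$ for the image of $t$ in $T_P$, so $\ol s = \ol t$ exactly when $f \cdot s = f \cdot t$ for some $f \notin P$.
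\end{defn}

Green's preorder on $T_P$ always refers to the action of $Q_P$. An ideal of $Q_P$ is determined by its preimage in $Q$, so $Q_P$ inherits the chain condition.

\begin{defn}\label{d:witness}
Fix a prime $P$ and an element $w \in T$ such that $\ol w \in T_P$ is not nil. For $p \in P$, let
\[
A_p(w) = \{y \in T_P : p \cdot y = p \cdot \ol w\}, \qquad A(w) = \bigcap_{p \in P} A_p(w),
\]
with $A(w) = T_P$ if $P$ is empty.
\begin{enumerate}
\item We call $w$ a \emph{witness} for $P$ if, for each generator $p$ of $P$, the element $\ol w$ is not the unique maximal element of $A_p(w)$.
\item We call $w$ a \emph{key witness} for $P$ if $\ol w$ is not the unique maximal element of $A(w)$.
\end{enumerate}
In either case, the sets in question are automatically not singletons.
\end{defn}

\begin{lemma}\label{l:unfixed}
If $w$ is a key witness for $P$, then $\ol w \notin P_P \cdot \ol w$.
\end{lemma}

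\begin{proof}
Suppose $e \cdot \ol w = \ol w$ with $e \in P_P$. Each $y \in A(w)$ satisfies $e \cdot y = e \cdot \ol w = \ol w$, so $y \preceq \ol w$. If also $\ol w \preceq y$, then $e$ fixes $y$, so $y = \ol w$. Hence $\ol w$ is the unique maximal element of $A(w)$, a contradiction.
\end{proof}

\section{Coprincipal congruences}\label{s:coprincipal}

In this section, we describe the congruence cogenerated by a key witness and check from the definition that it is coprincipal.

\begin{defn}\label{d:coprincipal}
Fix a $Q$-module $T$ and a prime $P$. An element $q \in Q$ is \emph{cancellative} on $T$ if it acts injectively, and \emph{nilpotent} on $T$ if for each $t \in T$ some $(nq) \cdot t$ is nil.
\begin{enumerate}
\item $T$ is \emph{$P$-primary} if the elements of $P$ are nilpotent and all others are cancellative.
\item $T$ is \emph{$P$-mesoprimary} if, in addition, cancellative elements $f, f'$ act identically on $T$ whenever $f \cdot t = f' \cdot t$ is non-nil for some $t$.
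\item A \emph{cogenerator} is a non-nil $t \in T$ such that $p \cdot t$ is nil for all $p \in P$. A $P$-mesoprimary module is \emph{coprincipal} if its cogenerators lie in one Green's class of $T_P$.
\end{enumerate}
A congruence has one of these properties when its quotient does.
\end{defn}

\begin{defn}\label{d:component}
Fix a prime $P$ and an element $w \in T$, and let
\[
D_w = \{y \in T_P : y \preceq \ol w\}, \qquad K_w = \{g \in G_P : g \cdot \ol w = \ol w\}.
\]
Relate $y, z \in T_P$ if both lie outside $D_w$, or if $z \in G_P \cdot y$ and $c \cdot y = c \cdot z = \ol w$ for some $c \in Q_P$. The \emph{congruence $\til_w^P$ cogenerated by $w$ along $P$} is the pullback of this relation to $T$.
\end{defn}

\begin{remark}\label{r:conventions}
These are \cite[Definitions~3.3, 4.1 and~4.2]{on}. Cogenerators are defined there using all nonunits of $Q$ in place of $P$. That can only give fewer cogenerators, so a module that is coprincipal here is coprincipal there. In \cite[Definition~2.5]{on}, the element that equalizes two fractions should be taken outside $P$, as in Definition~\ref{d:localization}.
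\end{remark}

\begin{lemma}\label{l:orbits}
The relation on $T_P$ in Definition~\ref{d:component} is a congruence. Its classes are the $K_w$-orbits in $D_w$, together with $T_P \setminus D_w$ if this is nonempty. In particular, $\{\ol w\}$ is a class.
\end{lemma}

\begin{proof}
If $c \cdot y = \ol w$ and $z = g \cdot y$ with $g \in G_P$, then $c \cdot z = g \cdot \ol w$, which equals $\ol w$ exactly when $g \in K_w$. This gives the classes. The action preserves the relation because it commutes with $K_w$ and maps $T_P \setminus D_w$ into itself.
\end{proof}

\begin{prop}\label{p:coprincipal}
Suppose $\ol w$ is not nil and $\ol w \notin P_P \cdot \ol w$. Then $\til_w^P$ is $P$-mesoprimary and coprincipal, and its cogenerators are the classes of those $t \in T$ with $\ol t \in G_P \cdot \ol w$.
\end{prop}

\begin{proof}
The module $T/\til_w^P$ embeds in the quotient $C$ of $T_P$ described in Lemma~\ref{l:orbits}. The class $T_P \setminus D_w$, if present, is nil in $C$. Every other class divides the non-nil class $\{\ol w\}$, and so is non-nil. Elements outside $P$ act bijectively on $C$, so they are cancellative.

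Fix $p \in P$ and $t \in T$, and suppose $(np) \cdot \ol t \in D_w$ for all $n$, say $\ol w = (c_n + np) \cdot \ol t$. The ideals $\langle c_0, \ldots, c_n \rangle \subset Q_P$ stabilize, so $c_n = d + c_m$ for some $m < n$ and $d \in Q_P$. Then
\[
\ol w = (d + (n-m)p + c_m + mp) \cdot \ol t = (d + (n-m)p) \cdot \ol w \in P_P \cdot \ol w,
\]
contrary to hypothesis. Thus $p$ is nilpotent on $T/\til_w^P$. It is not cancellative, since some multiple of $p$ merges the class of $w$ with the nil class.

Next, suppose $f, f' \notin P$ and that $f \cdot t$ and $f' \cdot t$ have the same non-nil class. Then $f \cdot \ol t = (k + f') \cdot \ol t$ for some $k \in K_w$. Since $\ol w$ is a multiple of $\ol t$, the same equation holds for $\ol w$. Hence $f - f'$ lies in $K_w$, which acts trivially on $C$. So $\til_w^P$ is $P$-mesoprimary.

Finally, the class of $t$ is a cogenerator exactly when $\ol w \in Q_P \cdot \ol t$ and $\ol w \notin P_P \cdot \ol t$. These conditions force $\ol t \in G_P \cdot \ol w$, and the converse holds by hypothesis.
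\end{proof}

\section{Mesoprimary decomposition of monoid modules}\label{s:decomp}

In this section, we prove \cite[Theorem~4.5]{on}. The witnesses of a congruence $\til$ on $T$, and the congruences they cogenerate, are by definition those of $T/\til$, pulled back to $T$.

\begin{thm}\label{t:main}
Let $\til$ be a congruence on a $Q$-module $T$. Each key witness of $\til$ cogenerates a coprincipal congruence, and the common refinement $\app$ of all these congruences identifies two distinct elements of $T/\til$ if and only if both are nil.
\end{thm}

\begin{proof}
Replace $T$ with $T/\til$. The first claim follows from Lemma~\ref{l:unfixed} and Proposition~\ref{p:coprincipal}. A nil element divides only itself, so for each key witness $w$ the images of all nils lie outside $D_w$. Hence $\app$ identifies the nils.

Call $a$ and $b$ \emph{linked} if $Q \cdot a$ meets $Q \cdot b$. We claim that $\app$ identifies no two distinct linked elements. Otherwise, choose such a pair $a \approx b$ for which the ideal $P = E(a,b)$ is maximal. For $f \notin P$, the pair $f \cdot a, f \cdot b$ is of the same kind and its equalizer ideal contains $P$, so $E(f \cdot a, f \cdot b) = P$. That is, $f + q \in P$ only if $q \in P$. As $0 \notin P$, the ideal $P$ is prime.

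By the definition of $P$, the images $\ol a, \ol b \in T_P$ are distinct, and $p \cdot \ol a = p \cdot \ol b$ for all $p \in P$. If neither image is nil, then one of $a, b$ is a key witness for $P$, because they cannot both give the unique maximal element of $A(a) = A(b)$. If one image, say $\ol b$, is nil, then $\ol a$ strictly precedes it because $a$ and $b$ are linked. In that case $\ol a$ is neither nil nor maximal in $A(a)$, so $a$ is a key witness. Either way, we may assume $a$ is a key witness for $P$. By Lemma~\ref{l:orbits}, $\{\ol a\}$ is a class of its component, so $\til_a^P$ separates $a$ from $b$. This contradiction proves the claim.

Now suppose $a \approx b$ with $a \ne b$, so that $a$ and $b$ are not linked. Let $w$ be any key witness, for any prime. The images $\ol a$ and $\ol b$ cannot both divide $\ol w$, since clearing denominators would link $a$ and $b$. They lie in the same class, so both lie outside $D_w$, and so do their multiples. Therefore $a \approx q \cdot a$ for all $q \in Q$, and the claim gives $a = q \cdot a$. Thus $a$ is nil, and likewise $b$.
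\end{proof}

Finite generation is needed only to make the number of components finite, as in \cite[Corollary~4.6]{on}. The count below is the argument that Kahle and Miller use for essential witnesses \cite[Lemma~12.4]{km}.

Recall from \cite[Definition~4.4]{on} that a \emph{key mesoprimary decomposition} of $\til$ expresses it as the common refinement of finitely many mesoprimary congruences, subject to two conditions on each cogenerator of a $P$-mesoprimary component. It must be a key witness of $\til$ for $P$, and it must have the same $P$-prime congruence under $\til$ as under the component. The $P$-prime congruence at an element is determined by its stabilizer in $G_P$ after localizing \cite[Definition~3.9]{on}.

\begin{cor}\label{c:finite}
If $Q$ and $T$ are finitely generated, then only finitely many distinct components occur in Theorem~\ref{t:main}. If moreover $T/\til$ has at most one nil, they form a key mesoprimary decomposition of $\til$.
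\end{cor}

\begin{proof}
Again replace $T$ with $T/\til$. A prime is determined by the generators of $Q$ it contains, so it suffices to count the components for one prime $P$. The vector space with basis $T_P$ is a Noetherian $\kk[Q_P]$-module. Its submodule annihilated by $\mm_P = \langle \xx^p : p \in P \rangle$ is therefore finitely generated over $\kk[G_P]$, and so involves basis elements from only finitely many $G_P$-orbits. For each key witness $w$, this submodule contains the difference of the basis elements $\ol w$ and $y$ for some $y \ne \ol w$ in $A(w)$. Since $\til_w^P$ depends only on the orbit $G_P \cdot \ol w$, the first claim follows.

The cogenerators of $\til_w^P$ map into $G_P \cdot \ol w$. They are key witnesses because $G_P$ acts on $T_P$ by automorphisms, and by Lemma~\ref{l:orbits} their stabilizer is $K_w$ both before and after passing to the quotient.
\end{proof}

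\begin{example}\label{e:chain}
The chain condition cannot be dropped from Theorem~\ref{t:main}. Let $Q = \QQ_{\ge 0}$, and obtain $T$ from $Q$ by collapsing all $q \ge 1$ to a single nil. The primes are $\emptyset$, where the localization of $T$ is a point, and $\QQ_{>0}$, where every $A(w)$ is a singleton. So $T$ has no key witnesses, although it has non-nil elements.
\end{example}

\section{Mesoprimary decomposition of binomial submodules}\label{s:binomial}

In this section, we prove \cite[Theorem~7.4]{on} by the same choice of a maximal ideal. The role of the singleton class $\{\ol w\}$ is played by the coefficient of $\ol w$.

Fix a $\kk[Q]$-module $M = \bigoplus_{t \in T} M_t$ that is \emph{finely graded} by a $Q$-module $T$, meaning $\dim_\kk M_t \le 1$ and $\xx^q M_t \subset M_{q \cdot t}$. The tightly graded modules of \cite{on} are of this form. Fix also a \emph{binomial submodule} $N \subset M$, that is, one generated by sums of at most two homogeneous elements. Let $V = M/N$, and call the nonzero images of the $M_t$ the \emph{lines} of $V$.

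The space $V$ is the direct sum of its lines. Indeed, $N$ is spanned by binomials, and the two terms of a binomial in $N$ span the same subspace of $V$, so $N$ is homogeneous once the $M_t$ are grouped according to their images. The lines and the zero subspace form a $Q$-module $S$ under $q \cdot L = \xx^q L$. This is the grading module $T/\til_N$ of \cite{on}, with the degrees that vanish in $V$ gathered into one nil.

Let $V_P$ be obtained from $V$ by inverting $\xx^f$ for all $f \notin P$, and write $\ol v$ for the image of $v \in V$. Clearing denominators identifies the elements of $S_P$ with the subspaces $\xx^{-f} L \subset V_P$, and shows that $V_P$ is the direct sum of the nonzero ones, which we again call lines. The \emph{support} of $u \in V_P$ is the finite set of lines in which $u$ has a nonzero component.

\begin{defn}\label{d:essential}
Fix a prime $P$ and a line $w \in S$.
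\begin{enumerate}
\item We call $w$ an \emph{essential witness} for $P$ if $\ol w$ is minimal under Green's preorder in the support of $\ol v$, for some $v \in V$ with $\mm_P \ol v = 0$.
\item For such $w$ and $k \in K_w$, let $\rho(k)$ be the scalar by which $\xx^k$ acts on $\ol w$. The \emph{coprincipal component} $W_w^P(N)$ is the preimage in $M$ of the submodule
\[
Z_w = \sum_{L \in S_P \setminus D_w} L \ + \sum_{k \in K_w} (\xx^k - \rho(k)) V_P \ \subset \ V_P.
\]
\end{enumerate}
\end{defn}

\begin{remark}\label{r:corrections}
Definition~\ref{d:essential} departs from the wording of \cite{on} in two places.

First, \cite[Definition~6.5]{on} also asks that $w$ be a witness. Proposition~\ref{p:binomial} shows that this is automatic, except when $P = \emptyset$ and $\ol w$ is nil. That case must be admitted, since otherwise $\langle x - 1 \rangle \subset \kk[x]$ has no components at all. Kahle and Miller make a similar provision for the empty prime \cite[Definition~12.1]{km}.

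Second, the formula for $C_w^P(N)$ in \cite[Definition~7.1]{on}, read literally, admits the difference of two distinct monomials of degree $w$, which would kill the witness. The component is meant to agree with that of \cite{km} for ideals and to induce $\til_w^P$; see \cite[Example~7.2 and Proposition~7.3]{on}. We use the formula of \cite{km}, and verify in Proposition~\ref{p:binomial} that it induces $\til_w^P$.
\end{remark}

\begin{thm}\label{t:binomial}
Let $N$ be a binomial submodule of a finely graded $\kk[Q]$-module $M$. Then $N = \bigcap W_w^P(N)$, where $P$ runs over the primes of $Q$ and $w$ over the essential witnesses for $P$. If $Q$ and $M$ are finitely generated, then only finitely many distinct components occur.
\end{thm}

\begin{proof}
For an essential witness $w$, let $\pi_w$ be the projection of $V_P$ onto the line $\ol w$. It kills the lines outside $D_w$. Each $k \in K_w$ permutes the lines and fixes $\ol w$, so $\pi_w(\xx^k u) = \rho(k) \pi_w(u)$ for $u \in V_P$. Hence
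\begin{equation}\label{eq:projection}
\pi_w(Z_w) = 0.
\end{equation}

Every component contains $N$. Suppose their intersection has nonzero image in $V$, and choose $v \ne 0$ in this image for which the ideal $P = \{q \in Q : \xx^q v = 0\}$ is maximal. Comparing $v$ with $\xx^f v$ for $f \notin P$ shows, as in Theorem~\ref{t:main}, that $P$ is prime. The image $\ol v \in V_P$ is nonzero and is annihilated by $\mm_P$. A minimal element of its support is therefore the image of an essential witness $w$. Then $\pi_w(\ol v) \ne 0$ while $\ol v \in Z_w$, contradicting \eqref{eq:projection}.

The submodule $Z_w$ depends only on $P$ and $G_P \cdot \ol w$, so the count in Corollary~\ref{c:finite}, applied to $V_P$, gives the last claim.
\end{proof}

\begin{remark}\label{r:larger}
The reduction to elements annihilated by $\mm_P$ goes back to \cite{km}; see \cite[Lemma~5.6]{kmo} for a version proved through associated primes. The projection $\pi_w$ is closely related to the irreducible closures of \cite{kmo}. Since the intersection formula uses only \eqref{eq:projection}, it remains true if each $Z_w$ is enlarged to any submodule on which $\pi_w$ vanishes. This covers, for instance, the larger component displayed in \cite[Example~7.2]{on}.
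\end{remark}

It remains to confirm that the witnesses and components in Theorem~\ref{t:binomial} have the properties their names indicate.

\begin{prop}\label{p:binomial}
Fix an essential witness $w$ for $P$, and let $W = W_w^P(N)$.
\begin{enumerate}
\item The submodule $W$ is binomial. An element $L \in S$ has zero image in $M/W$ exactly when $\ol L \notin D_w$, and $L, L' \in S$ have the same image exactly when $L \sim_w^P L'$.
\item If $P = \emptyset$ and $\ol w$ is nil, then $\dim_\kk M/W = 1$. In every other case, $w$ is a witness for $P$ and $M/W$ is finely graded by the coprincipal module $S/\til_w^P$, vanishing precisely in the nil degree.
\end{enumerate}
\end{prop}

\begin{proof}
The submodule $Z_w$ is homogeneous for the decomposition of $V_P$ by $K_w$-orbits of lines, and the lines in one orbit have the same image in $V_P/Z_w$. For an orbit in $D_w$ this image is nonzero, since its lines divide $\ol w$, which is not contained in $Z_w$ by \eqref{eq:projection}. Thus $V_P/Z_w$ is a direct sum of one-dimensional spaces indexed by the $K_w$-orbits in $D_w$. Each $M_t$ maps into one summand, so the kernel $W$ is spanned by binomials. With Lemma~\ref{l:orbits}, this proves~(1). If $P = \emptyset$ and $\ol w$ is nil, then $D_w = \{\ol w\}$, which gives the first claim of~(2).

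In the remaining cases, choose $v$ as in Definition~\ref{d:essential}, and suppose $e \cdot \ol w = \ol w$ with $e \in P_P$. Since $\xx^e \ol v = 0$, some other line $L$ in the support of $\ol v$ has $e \cdot L = \ol w$. By minimality $L$ is a multiple of $\ol w$, so $e$ fixes $L$ and $L = \ol w$, a contradiction. Hence $\ol w \notin P_P \cdot \ol w$. In particular $\ol w$ is not nil when $P \ne \emptyset$, so Proposition~\ref{p:coprincipal} applies and, with~(1), gives the claim about the grading.

Lastly, fix $p \in P$. Since $\xx^p \ol v = 0$, the set $A_p(w)$ contains some $L \ne \ol w$, namely the zero subspace or another line in the support of $\ol v$. If $\ol w$ is maximal in $A_p(w)$, then so is $L$. Indeed, $c \cdot L \in A_p(w)$ implies $c \cdot \ol w \in A_p(w)$, hence $c \cdot \ol w \preceq \ol w$, and this forces $c \in G_P$. So $w$ is a witness for $P$.
\end{proof}

\end{document}
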